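\documentclass[11pt]{article}

\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem*{theoremA}{Theorem A}
\newtheorem*{theoremB}{Theorem B}
\newtheorem*{theoremC}{Theorem C}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[proposition]{Definition}

\newcommand{\Berk}{\mathbf{P}^1}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\Cp}{\mathbb{C}_p}
\newcommand{\HH}{\mathbf{H}}
\newcommand{\Lur}{L^{\mathrm{ur}}}
\newcommand{\Lt}{L^{\mathrm{t}}}
\newcommand{\vv}{\vec{v}}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\PGL}{PGL}

\title{Horseshoes and a N\'eron--Ogg--Shafarevich Criterion
  for a Self-Map of the Projective Line}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

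\maketitle

\begin{abstract}
  We prove a N\'eron--Ogg--Shafarevich criterion for rational functions over a
  $p$-adic field, with no restriction on $p$ or on the degree $d \ge 2$. A
  rational function has separable good reduction if and only if the Galois
  action on some tree of iterated preimages is unramified and has no finite
  orbit of ends. A parallel statement about periodic points characterizes
  inseparable good reduction. We also determine the maps for which an analogue
  of Grothendieck's monodromy theorem holds. Among maps with finitely many
  periodic points over each finite extension, a positive proportion of the
  preperiodic points have bounded wild ramification exactly when the map has
  potential good reduction or is affine Bernoulli. Both results follow from an
  existence theorem for horseshoes on the Berkovich line.
\end{abstract}


\section{Introduction}

Let $L$ be a finite extension of $\QQ_p$, and let $f \in L(z)$ have degree $d
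\ge 2$. One says that $f$ has \textbf{good reduction over $L$} if some
$\PGL_2(L)$-conjugate of $f$ reduces to a map of degree $d$, and
\textbf{potential good reduction} if this happens over a finite extension. The
second condition means that $f$ has a totally invariant fixed point of type~II
in the Berkovich line $\Berk$. Faber and Patra \cite{FP1,FP2} showed how the
positions of the classical fixed points constrain the fixed locus of $f$ in
$\Berk$ and Rumely's crucial weight \cite{Rumely}, and they compared their
counts with the equidistribution of periodic points. In this article we discard
the positions of the classical points and keep only the Galois action on
them. We ask whether this action can tell that $f$ has good reduction.

For an abelian variety the answer is given by the criterion of
N\'eron--Ogg--Shafarevich: good reduction is equivalent to the triviality of
inertia on an $\ell$-adic Tate module, where $\ell \ne p$ \cite{ST}. The literal
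translation to dynamics is false, since a map with very bad reduction can have
all of its periodic points in $\PP^1(L)$. Our main aim is to prove that the
criterion becomes true after adding one condition on Frobenius. It mirrors the
finiteness of the torsion of an abelian variety over a $p$-adic field. The
argument has three steps:
\begin{enumerate}
  \item Use equidistribution to place the Julia set in the closure of a set of
    classical points with little ramification (Lemma~\ref{lem:closure});
  \item Show that such a Julia set is a point, lies in a segment, or contains
    the limit set of a horseshoe (Theorem~A); and
  \item Observe that a horseshoe produces too many points over one finite
    extension of $L$ (Lemma~\ref{lem:horseshoe}).
\end{enumerate}

A second aim is to find the counterpart of semistable reduction. Every abelian
variety is potentially semistable, and wild inertia acts on its $\ell$-adic Tate
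module through a finite quotient \cite{SGA7}. For rational functions the
analogues of both statements can fail. Under a finiteness condition of the same
kind, we prove that they are equivalent to each other (Theorem~C).


\subsection{Results}

Write $v$ for the valuation on $\Cp$ with $v(L^\times) = \ZZ$, and $J(f) \subset
\Berk$ for the Julia set. A \textbf{disk} will always be an open Berkovich disk
of finite radius in the affine line. We set $\HH = \Berk \smallsetminus
\PP^1(\Cp)$.

\begin{definition}
  \label{def:main}
  A \textbf{horseshoe} for $f$ consists of a disk $W$, two disjoint disks $W_1,
  W_2 \subset W$, and an iterate of $f$ that maps each $W_i$ isomorphically onto
  $W$.

  Following Favre and Rivera-Letelier \cite{FRL25}, we call $f$ \textbf{affine
    Bernoulli} if there are a closed segment $I \subset \HH$ and $k \ge 2$
  closed subsegments $I_1, \ldots, I_k$ with disjoint interiors such that
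  \begin{itemize}
    \item $f^{-1}(I) = I_1 \cup \cdots \cup I_k$; and
    \item $f$ maps $I_j$ affinely onto $I$, multiplying lengths by an integer
      $d_j \ge 2$.
  \end{itemize}
  We say that $f$ is \textbf{potentially semistable} if it has potential good
  reduction or is affine Bernoulli.
\end{definition}

The last term is suggested by Latt\`es maps: the ones attached to Tate curves are
affine Bernoulli \cite[\S5.1]{FRL10}. Our results rest on the following
dichotomy.

\begin{theoremA}
  Let $X \subset \PP^1(\bar L)$ be a set whose closure in $\Berk$ contains
  $J(f)$, and let $N$ be a positive integer.
  \begin{enumerate}
    \item If $N v(a-b) \in \ZZ_{(p)}$ for all distinct finite points $a,b \in
      X$, then $f$ is potentially semistable or has a horseshoe.
    \item If $N v(a-b) \in \ZZ$ for all such $a,b$, then $f$ has potential good
      reduction or has a horseshoe.
  \end{enumerate}
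\end{theoremA}

In complex dynamics, one builds a horseshoe by pulling back a disk along
branches that avoid the critical points. This breaks down over $\Cp$, because a
disk can map onto a disk with degree divisible by $p$ and no critical
point. Each time that happens, however, the distances between branch points of
the Julia set are divided by a multiple of $p$. The hypothesis on $X$ allows this
only a bounded number of times.

When $p > d$, Favre and Rivera-Letelier proved that a map without classical
repelling cycles is always potentially semistable \cite[Cor.~D]{FRL25}. This is
false for small $p$, and the new content of part~(1) lies there. Part~(2) can
also be deduced from the recent theorem of Fan, Nie and Wang on the density of
repelling cycles \cite{FNW}. That theorem starts from a classical point of
$J(f)$, and in part~(1) no such point is given. We do not use it.

For $\alpha \in \PP^1(\bar L)$, the role of the Tate module is played by the set
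of ends of the preimage tree,
\[
  T_\alpha = \bigl\{ (\alpha_n)_{n \ge 0} \ : \ \alpha_0 = \alpha
  \text{ and } f(\alpha_{n+1}) = \alpha_n \text{ for all } n \bigr\}.
\]
It carries an action of $\Gal(\bar L / L(\alpha))$. Let $\Lur$ be the maximal
unramified extension of $L$. We call good reduction \textbf{separable} or
\textbf{inseparable} according to the nature of the reduced map.

\begin{theoremB}
  Let $f \in L(z)$ have degree $d \ge 2$.
  \begin{enumerate}
    \item The map $f$ has separable good reduction over $L$ if and only if there
      is $\alpha \in \PP^1(\Lur)$ such that inertia acts trivially on $T_\alpha$
      and $\Gal(\bar L / L(\alpha))$ has no finite orbit on $T_\alpha$.
    \item The map $f$ has inseparable good reduction over $L$ if and only if
      inertia acts trivially on the periodic points of $f$ and each positive
      power of Frobenius fixes only finitely many of them.
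  \end{enumerate}
\end{theoremB}

The ``only if'' directions are familiar consequences of Hensel's lemma, and the
converses are the point of the theorem. There is earlier work on both sides of
the equivalence. Benedetto detects potential good reduction from the fixed points
and their preimages, using their positions and multipliers
\cite{Benedetto}. Adams uses the Galois action on fundamental groups to
characterize good critical reduction, which is a stronger condition
\cite{Adams}. For $p \nmid d$, P\'erez-Buend\'ia characterizes good reduction by
properties of the reduced map and of the reductions of preimages, and he points
out that triviality of inertia is not sufficient \cite{PB}. The ramification in
preimage towers of unicritical polynomials was analyzed in \cite{AHPW}. We know of
no previous characterization of good reduction that refers only to the Galois
action on preimages or periodic points.

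Next we turn to preperiodic points, which are the analogues of torsion
points. For $x \in \PP^1(\bar L)$, let $e(x)$ be the ramification index of $L(x)
/ L$, and let $e_p(x)$ be the largest power of $p$ dividing it. These are the
sizes of the orbits of $x$ under inertia and wild inertia. A set $S$ of
preperiodic points has \textbf{positive density} if
\[
  \limsup_{m \to \infty} \ \max_{0 \le n < m} \
  \frac{\#\{x \in S : f^m(x) = f^n(x)\}}{d^m} > 0.
\]
Consider the condition
\begin{equation}
  \tag{F}
  \text{$f$ has finitely many periodic points over each finite extension of $L$.}
\end{equation}

\begin{theoremC}
  Let $f \in L(z)$ have degree $d \ge 2$.
  \begin{enumerate}
    \item The map $f$ has potential good reduction if and only if it satisfies
      \textup{(F)} and $e$ is bounded on a set of preperiodic points of positive
      density.
    \item The map $f$ is potentially semistable if and only if it satisfies
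      \textup{(F)} and $e_p$ is bounded on a set of preperiodic points of
      positive density.
  \end{enumerate}
\end{theoremC}

These conditions involve only the set of preperiodic points with its commuting
actions of $f$ and of the Galois group. (The degree is the largest number of
preimages of a point in this set.) Here is a global consequence. Suppose that two
maps over a number field are conjugate on their preperiodic points by a
Galois-equivariant bijection. Then they have potential good reduction at the same
primes, and they are potentially semistable at the same primes.

Section~\ref{sec:examples} contains examples that explain the form of these
statements. We do not treat local fields of positive characteristic or maps in
higher dimension.

Several of our tools are borrowed. Equidistribution on Berkovich spaces has been
used before to restrict fields of definition, for instance by Baker and Petsche
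\cite{BP}. The count of inverse branches in Proposition~\ref{prop:returns}
follows Lyubich \cite{Lyubich} and Freire, Lopes and Ma\~n\'e \cite{FLM}, whose
method was brought to the Berkovich line in \cite{FRL25}. We also rely on the
rigidity theorem of \cite{FRL25}, which is recalled as (M4) below.


\subsection{Notation and conventions}

Let $\pi$ be a uniformizer of $L$, let $\FF_q$ be its residue field, and let
$\Lt$ be its maximal tamely ramified extension. We write $\tilde f$ for the
reduction of $f$, and $J$ for $J(f)$. Periodic points and critical points are
classical unless we say otherwise. A classical point is \textbf{exceptional} if
it has only finitely many iterated preimages.

The disk defined by $v(z-a) > \sigma$ is denoted $D(a,\sigma)$. We call $\sigma$
the \textbf{depth} of this disk and of its boundary point. The component of
$\Berk \smallsetminus \{x\}$ in a direction $\vv$ is denoted $B_x(\vv)^-$. A
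\textbf{finite tree} is the connected hull of a finite set.

We use the following standard facts \cite[Ch.~9]{BR}. The map $f$ is open and
takes finite trees to finite trees. Each component of the preimage of a disk or
an open annulus maps onto it with a well-defined degree, and these degrees add up
to $d$. The tangent map $T_x f$ is surjective, and $f(B_x(\vv)^-)$ contains
$B_{f(x)}(T_x f(\vv))^-$. If a disk $D$ contains no pole, then $f(D)$ is a disk
with boundary $f(\partial D)$, and the components in $D$ of the preimage of a
subdisk of $f(D)$ are disks.

Let $\mu$ be the canonical measure of $f$. We need four of its properties. The
first three are in \cite{FRL10} and \cite[Ch.~10]{BR}, and the last is
\cite[Thm.~A]{FRL25}.
\begin{itemize}
  \item[(M1)] The measure $\mu$ is invariant and ergodic, and its support is the
    totally invariant compact set $J$. This set contains the repelling periodic
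    points and no exceptional point. The iterates of $f$ are equicontinuous near
    each classical point outside $J$.
  \item[(M2)] If $y \in \Berk$ is not exceptional, then $d^{-n} (f^n)^* \delta_y
    \to \mu$. The classical fixed points of $f^n$, counted with multiplicity,
    also equidistribute to $\mu$.
  \item[(M3)] The measure $\mu$ has an atom if and only if $f$ has potential good
    reduction, and then $J$ is one point of type~II. This point is the Gauss
    point if and only if $\deg \tilde f = d$.
  \item[(M4)] If $\mu$ has no atom and gives positive mass to a segment in $\HH$,
    then $f$ is affine Bernoulli.
\end{itemize}


\section{An existence theorem for horseshoes}
\label{sec:horseshoe}

This section is devoted to Theorem~A. We first construct two returns of a disk
to itself that avoid the critical points, with no arithmetic hypothesis. Then we
use the set $X$ to make them injective.

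Call $x \in \Berk$ a \textbf{branch point} if at least three directions at $x$
contain points of $J$.

\begin{lemma}
  \label{lem:branch}
  Every preimage of a branch point is a branch point. If $J$ lies in no finite
  tree, then every disk that meets $J$ contains a strictly smaller disk that
  meets $J$ and is bounded by a branch point.
\end{lemma}

\begin{proof}
  If the direction $T_x f(\vv)$ contains a point of $J$, then so does $\vv$,
  because $J$ is totally invariant. The first statement now follows from the
  surjectivity of $T_x f$.

  Let $D$ be a disk that meets $J$. By (M2) the open sets $f^n(D)$ cover $J$, so
  $J$ is a finite union of sets $f^n(J \cap D)$. Hence $J \cap D$ does not lie in
  a segment. It therefore contains three points, none of which lies between the
  other two. Their median is a branch point $x \in D$. Any direction at $x$ that
  meets $J$ and does not contain $\infty$ gives the required disk.
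\end{proof}

\begin{lemma}
  \label{lem:tree}
  Suppose that $J$ has more than one point. There are a finite tree $\Gamma$
  containing $\infty$ and an integer $k \ge 1$ such that the following hold for
  every disk $D$ disjoint from $\Gamma$.
  \begin{enumerate}
    \item Each component of $f^{-1}(D)$ is a disk containing no critical point of
      $f$.
    \item If $D$ meets $J$, then the sets $f^{-1}(D), \ldots, f^{-k}(D)$ are not
      all disks disjoint from $\Gamma$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  Let $\Gamma_0$ be the connected hull of $0$, $\infty$, the poles of $f$, and
  the critical points of $f$. Choose disjoint connected open sets $U_1, U_2$
  that meet $J$. Let $\Gamma$ be a finite tree that contains $f(\Gamma_0)$,
  $\infty$, and a point of each $U_i$.

  A component of $f^{-1}(D)$ misses $\Gamma_0$, so it lies in a component of
  $\Berk \smallsetminus \Gamma_0$. The latter is a disk with no pole and no
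  critical point. This gives (1).

  By (M2), the open sets $f^j(U_1) \cap f^j(U_2)$ with $j \ge 1$ cover $J$.
  Choose $k$ so that those with $j \le k$ already do. If $D$ meets $J$, then
  $f^{-j}(D)$ meets both $U_1$ and $U_2$ for some $1 \le j \le k$. If this set is
  a disk, its boundary point lies outside one of the $U_i$. Then the disk
  contains that $U_i$, and so it meets $\Gamma$.
\end{proof}

\begin{proposition}
  \label{prop:returns}
  Suppose that $J$ lies in no finite tree. There are an iterate $h$ of $f$ and
  disks $B \subsetneq D$ such that
  \begin{itemize}
    \item $B$ meets $J$, and $\partial B$ and $\partial D$ are branch points; and
    \item $B$ contains two distinct components $D_1, D_2$ of $h^{-1}(D)$, and
      these are disks containing no critical point of $h$.
  \end{itemize}
\end{proposition}

\begin{proof}
  Take $\Gamma$ and $k$ from Lemma~\ref{lem:tree}, and say that $\Gamma$ is the
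  connected hull of $C$ points. The complement of a disk is connected, so a disk
  that meets $\Gamma$ contains one of these points. Set
  \[
    \theta_n = \left(1 - \frac{1}{d}\right)^{\lfloor n/k \rfloor}
    \quad \text{and} \quad
    \varepsilon_m = C \sum_{n \ge m} \theta_n,
  \]
  and fix $m_0$ with $\varepsilon_{m_0} \le 1/2$. The connected hull of $\Gamma
  \cup f(\Gamma) \cup \cdots \cup f^{m_0}(\Gamma)$ is a finite tree, so some disk
  in its complement meets $J$. Applying Lemma~\ref{lem:branch} twice, we find
  disks $B \subsetneq D$ inside that disk with the first property.

  Call a component $D'$ of $f^{-n}(D)$ a component of level $n$. Its
  \textbf{weight} is $d^{-n}$ times the degree of $f^n : D' \to D$. The
  components of $f^{-1}(D')$ have the same total weight as $D'$. We say that $D'$
  is \textbf{free} if $D', f(D'), \ldots, f^n(D')$ all miss $\Gamma$. By
  Lemma~\ref{lem:tree}(1), a free component of level $n$ is a disk on which $f^n$
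  has no critical point. By Lemma~\ref{lem:tree}(2), among any $k$ consecutive
  maps in the sequence $D' \to f(D') \to \cdots \to D$, one has degree less than
  $d$. So a free component of level $n$ has weight at most $\theta_n$.

  Let $w_n$ be the total weight of the free components of level $n$. The
  components of their preimages are disjoint disks of weight at most $\theta_n$,
  and at most $C$ of these meet $\Gamma$. Thus $0 \le w_n - w_{n+1} \le C
  \theta_n$. Our choice of $D$ gives $w_{m_0} = 1$, and hence
  \begin{equation}
    \label{eq:weights}
    w_m \ge \tfrac12 \quad \text{and} \quad w_m - w_n \le \varepsilon_m
    \qquad (n \ge m \ge m_0).
  \end{equation}

  Fix $y \in D \cap J$, and put $\nu_n = d^{-n}(f^n)^* \delta_y$. The
  $\nu_n$-mass of a component of level $n$ is its weight. Since $\mu(B) > 0$, we
  may choose $m \ge m_0$ with $\varepsilon_m < \mu(B)/4$. Let $\nu$ be the
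  restriction of $\nu_m$ to the free components of level $m$. For $n \ge m$, the
  measure $d^{m-n} (f^{n-m})^* \nu$ is the restriction of $\nu_n$ to the
  components that lie over these. It converges to $w_m \mu$ by (M2), and it gives
  mass $w_m - w_n$ to the components that are not free. By \eqref{eq:weights},
  the free components of level $n$ that meet $B$ have total weight at least
  $\mu(B)/5$ when $n$ is large.

  As $\theta_n \to 0$, there are at least three such components for large $n$. At
  most one of them contains $\partial B$, and the others lie inside $B$. Take $h
  = f^n$.
\end{proof}

Keep the notation of the proposition, and write $\psi : D_1 \cup D_2 \to D$ for
the restriction of $h$. A \textbf{chain} is a finite sequence $B = B_0, B_1,
\ldots, B_j$ in which $B_i$ is a component of $\psi^{-1}(B_{i-1})$. Each $B_i$ is
a disk inside $B$ that meets $J$. The $i$-th step of the chain is \textbf{wild}
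if $\psi : B_i \to B_{i-1}$ has degree greater than~1.

\begin{lemma}
  \label{lem:wild}
  Suppose that the depth of every branch point lies in a subgroup $\Lambda
  \subset \QQ$. Let $\ell > 0$ be the depth of $B$ minus the depth of $D$. If some
  chain has $t$ wild steps, then $\ell \in p^t \Lambda$.
\end{lemma}

\begin{proof}
  Let $B_0, \ldots, B_j$ be the chain. Put $E_0 = D$, and let $E_i$ be the
  component of $\psi^{-1}(E_{i-1})$ that contains $B_i$. For $i \ge 1$ it is a
  disk with no critical point of $h$. Set $\varphi = h^j$, choose a classical
  point $b \in B_j$, and write
  \[
    E_j = D(b,\sigma_0) \quad \text{and} \quad B_j = D(b,\sigma_1).
  \]
  For $\sigma_0 < \sigma < \sigma_1$, let $m(\sigma)$ be the degree of $\varphi$
  on $D(b,\sigma)$. It is the number of solutions to $\varphi(z) = \varphi(b)$ in
  this disk. By the theory of Newton polygons, the depth of
  $\varphi(D(b,\sigma))$ is a continuous piecewise affine function of $\sigma$
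  with slope $m(\sigma)$. As $\varphi(E_j) = D$ and $\varphi(B_j) = B$, we obtain
  \begin{equation}
    \label{eq:length}
    \ell = \int_{\sigma_0}^{\sigma_1} m(\sigma) \, d\sigma.
  \end{equation}

  We claim that $\sigma_0$, $\sigma_1$, and the discontinuities of $m$ all lie in
  $\Lambda$. The points $\partial E_j$ and $\partial B_j$ map to $\partial D$ and
  $\partial B$, so they are branch points by Lemma~\ref{lem:branch}. Now suppose
  that $m$ jumps at $\sigma \in (\sigma_0,\sigma_1)$. Then there is $b'$ with
  $v(b'-b) = \sigma$ and $\varphi(b') = \varphi(b)$. The disks $D(b,\sigma)$ and
  $D(b',\sigma)$ are two directions at one point $\xi \in E_j$. Their images under
  $\varphi$ are disks that contain $\varphi(b)$ and have boundary
  $\varphi(\xi)$. So the images coincide and contain $B$, and both directions
  meet $J$. The direction from $\xi$ toward $\infty$ meets $J$ as well, since
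  $\partial E_j$ is a branch point. Hence $\xi$ is a branch point, and the claim
  follows.

  Next we claim that $p^t$ divides $m(\sigma)$. This number is the product of the
  degrees of $h$ on the disks $h^{j-i}(D(b,\sigma))$ for $1 \le i \le j$. The
  $i$-th disk contains $B_i$ and lies in $E_i$. At a wild step, $h$ therefore has
  degree $r > 1$ on it and no critical point there. If $r$ were prime to $p$,
  the Newton polygon of $h'$ would give $r-1$ zeros in the disk. Thus $p \mid r$,
  which proves the claim.

  The integral in \eqref{eq:length} is now a finite sum of elements of $p^t
  \Lambda$.
\end{proof}

\begin{lemma}
  \label{lem:discrete}
  Let $X$ and $N$ be as in Theorem~A(2). A point $x \in \HH$ in the closure of $X$
  is the boundary of a disk $D(a,\sigma)$ with $a \in X$ and $N\sigma \in \ZZ$.
\end{lemma}

\begin{proof}
  For a finite point $a \in X$, the function $v(z-a)$ is continuous on $\Berk$
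  and takes values in $\frac1N \ZZ \cup \{\pm\infty\}$ on $X$. So its value at $x$
  lies in $\frac1N \ZZ$. These values are bounded above because $x$ is not
  classical. Choose $a$ for which the value $\sigma$ is largest. If $x$ is not the
  boundary of $D(a,\sigma)$, then it lies in some disk of depth $\sigma$. That disk
  contains a point $a' \in X$, and the value of $v(z-a')$ at $x$ exceeds
  $\sigma$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~A]
  Suppose first that $J$ lies in a finite tree. Apart from finitely many
  classical points, this tree is a countable union of segments in $\HH$. So $\mu$
  has an atom or charges such a segment, and $f$ is potentially semistable by (M3)
  and (M4). In case~(2), Lemma~\ref{lem:discrete} shows that $J \cap \HH$ consists
  of type~II points. There are only countably many of these over $\Cp$. Hence
  $\mu$ has an atom, and $f$ has potential good reduction.

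  Now suppose that $J$ lies in no finite tree. At a branch point, two of the
  directions that meet $J$ are disks. Each of them contains a point of $X$, and
  the depth of the branch point is the valuation of the difference of these
  points. So Lemma~\ref{lem:wild} applies with $\Lambda = \frac1N
  \ZZ_{(p)}$. Since $\ell \ne 0$, the number of wild steps in a chain is
  bounded. Choose a chain $B_0, \ldots, B_j$ with as many wild steps as possible,
  and set $W = B_j$.

  For $s \in \{1,2\}$, we extend this chain as follows. Let $B_{j+1}$ be a
  component of $\psi^{-1}(W)$ inside $D_s$. Then $B_{j+1} \subset B_0$. As $\psi$
  maps $B_i$ onto $B_{i-1}$, we can successively choose components $B_{j+1+i}
  \subset B_i$ of $\psi^{-1}(B_{j+i})$ for $i = 1, \ldots, j$. Put $W_s =
  B_{2j+1} \subset W$. By maximality none of the new steps is wild, so $h^{j+1}$
  maps $W_s$ isomorphically onto $W$. Finally, $W_1$ and $W_2$ are disjoint
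  because $h^j(W_s) \subset D_s$. We have found a horseshoe.
\end{proof}


\section{The criterion for good reduction}
\label{sec:good}

We now prove Theorem~B. Two lemmas connect Theorem~A with the Galois action: the
first verifies its hypothesis, and the second shows that a horseshoe is visible
to Frobenius.

\begin{lemma}
  \label{lem:closure}
  Let $X \subset \PP^1(\bar L)$ satisfy $f(X) \subset X$. Let $g$ be the identity
  map or a non-exceptional constant. Suppose there is $c > 0$ such that, for
  infinitely many $n$, the set $X$ contains at least $c d^n$ solutions to $f^n(z)
  = g(z)$, counted with multiplicity. Then the closure $\bar X$ contains $J$.
\end{lemma}

\begin{proof}
  Since $\bar X$ is closed, (M2) gives $\mu(\bar X) \ge c$. We also have $\bar X
  \subset f^{-1}(\bar X)$, so $\mu(\bar X) = 1$ by ergodicity. Thus $\bar X$
  contains the support of $\mu$.
\end{proof}

Given a horseshoe, let $g_i : W \to W_i$ be the inverse of the iterate in
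Definition~\ref{def:main}. Since $W_i$ has smaller radius than $W$, the map $g_i$
is a contraction on classical points. Its fixed point $a_i$ is a repelling
periodic point of $f$, so $a_i \in J \cap \bar L$. We call $L(a_1,a_2)$ the
\textbf{field of the horseshoe}.

\begin{lemma}
  \label{lem:horseshoe}
  Suppose that $f$ has a horseshoe with field $L'$. Then $f$ has infinitely many
  periodic points in $\PP^1(L')$. For every non-exceptional $\alpha \in
  \PP^1(\bar L)$, the group $\Gal(\bar L / L(\alpha))$ has a finite orbit on
  $T_\alpha$.
\end{lemma}

\begin{proof}
  The disks $W, W_1, W_2$ have centers in $L'$, so they are stable under
  $\Gal(\bar L / L')$. It follows that $g_i$ commutes with this group on $W \cap
  \bar L$, and so it preserves $W \cap L''$ for each finite extension $L'' /
  L'$. The $2^m$ compositions of $m$ of the maps $g_i$ are contractions of the
  complete space $W \cap L'$ with disjoint images. They give $2^m$ periodic
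  points in $L'$.

  Since $W$ meets $J$, it contains an iterated preimage $\beta$ of $\alpha$ by
  (M2). The points $g_1^m(\beta)$ for $m \ge 0$ determine an element of $T_\alpha$
  whose terms are all defined over $L'(\beta)$. Its orbit is finite.
\end{proof}

\begin{proposition}
  \label{prop:descent}
  Suppose that $J$ lies in the closure of $\PP^1(\Lur)$. Then $f$ has good
  reduction over $L$, or else it has a horseshoe whose field is unramified over
  $L$.
\end{proposition}

\begin{proof}
  Apply Theorem~A(2) with $N = 1$. If $f$ has a horseshoe, then $a_1$ and $a_2$
  are limits of points of $\Lur$. Inertia acts continuously, so it fixes them.

  Otherwise $J$ is a single point. By Lemma~\ref{lem:discrete}, it is the boundary
  of $D(a,n)$ for some $a \in \Lur$ and $n \in \ZZ$. This point is Galois
  invariant because $f$ is defined over $L$. Hence $a$ is congruent modulo $\pi^n$
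  to each of its conjugates. Expand $a = \sum [c_i]\pi^i$ with Teichm\"uller
  digits. Then $c_i \in \FF_q$ for $i < n$, so we may take $a \in L$. Conjugating
  by $z \mapsto a + \pi^n z$ moves $J$ to the Gauss point, and (M3) completes the
  proof.
\end{proof}

It remains to tell separable reduction from inseparable reduction. We need a well
known estimate, which underlies Rivera-Letelier's iterative logarithm
\cite{RL}. Here $\|\cdot\|$ is the Gauss norm.

\begin{lemma}
  \label{lem:flow}
  Let $G(w)$ be a power series that converges on the closed unit disk of
  $\Cp$. Suppose that $\|G - w\| < 1$ and that no iterate of $G$ is the
  identity. Then the number of fixed points of $G^m$ in that disk, counted with
  multiplicity, is bounded independently of $m$.
\end{lemma}

\begin{proof}
  Put $u = G - w$. Taylor expansion gives $u \circ G = u \cdot (1 + \eta)$ with
  $\|\eta\| \le \|u\|$. Therefore
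  \[
    G^m - w = \sum_{i < m} u \circ G^i = u \cdot (m + \eta_m),
    \qquad \|\eta_m\| \le \|u\|.
  \]
  So passing to an iterate cannot lower the number of fixed points. Moreover,
  $\|G^p - w\| \le \|u\| \max\{|p|, \|u\|\}$. After replacing $G$ with an iterate,
  we may then assume that $\|u\| < |p|$. Now $m + \eta_m$ has no zero when $m$ is
  prime. Induction on the number of prime factors of $m$ shows that $G^m - w$ and
  $u$ always have the same zeros, with the same multiplicities.
\end{proof}

\begin{lemma}
  \label{lem:types}
  Suppose that $\deg \tilde f = d$.
  \begin{enumerate}
    \item If $\tilde f$ is inseparable, then each non-exceptional point of
      $\PP^1(\Lur)$ has an iterated preimage outside $\PP^1(\Lur)$.
    \item If $\tilde f$ is separable, then $f$ has a periodic point outside
      $\PP^1(\Lur)$.
  \end{enumerate}
\end{lemma}

\begin{proof}
  (1) Suppose that all iterated preimages of a non-exceptional point are
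  unramified. One of them is not a critical value. Its $d$ preimages lie in at
  most $d/p$ residue classes, so two of them, $\beta_0 \ne \beta_0'$, share a
  class. As $f$ maps residue classes onto residue classes, we can choose
  preimages $\beta_{n+1}, \beta_{n+1}'$ of $\beta_n, \beta_n'$ that again share a
  class. Let $\delta_n$ be the valuation of $\beta_n - \beta_n'$, computed in the
  coordinate $z$ or, in the class of $\infty$, in the coordinate $1/z$. It is a
  positive integer. The Taylor series of $f$ at $\beta_{n+1}$ has integral
  coefficients, and its linear coefficient is divisible by $\pi$. Hence $\delta_n
  \ge \delta_{n+1} + 1$ for all $n$, which is impossible.

  (2) We first recall why $\tilde f$ has infinitely many periodic points (compare
  \cite{Fakhruddin}). If $Q$ is a power of $q$, then each solution to $\tilde f(z)
  = z^Q$ is periodic. The derivative of $\tilde f(z) - z^Q$ is nonzero and does not
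  depend on $Q$, so there are $Q - O(1)$ distinct solutions.

  In particular, some cycle of $\tilde f$ contains no critical point, and its
  multiplier is a root of unity. After a finite unramified extension and an
  integral change of coordinate, some iterate $h$ of $f$ satisfies $\tilde h(z) =
  z + O(z^2)$. The order of $\tilde h^{p^n}(z) - z$ at $0$ increases strictly with
  $n$. It equals the number of fixed points of $h^{p^n}$ with $v(z) > 0$, counted
  with multiplicity. On the other hand, $H(w) = h(\pi w)/\pi$ reduces to a
  translation, so Lemma~\ref{lem:flow} applies to $H^p$. It bounds the number of
  these fixed points with $v(z) \ge 1$. Thus some periodic point has $0 < v(z) <
  1$.
\end{proof}

\begin{proof}[Proof of Theorem~B]
  Suppose that $f$ has good reduction over $L$, and choose a coordinate in which
  $\deg \tilde f = d$.

  Assume that $\tilde f$ is separable. Every point of $\PP^1(\bar \FF_q)$ has
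  finite forward orbit, so the postcritical set of $\tilde f$ is finite. A point
  outside that set has $d$ distinct preimages. None of them is postcritical, and
  at most one is periodic. So we may choose $\alpha \in \PP^1(\Lur)$ whose
  reduction is neither postcritical nor periodic. The equation $f^n(z) = \alpha$
  has $d^n$ solutions with distinct reductions, and these are unramified by
  Hensel's lemma. If an element of $T_\alpha$ had finite orbit, its terms would be
  defined over one finite extension of $L$. Two of them would have the same
  reduction, and the reduction of $\alpha$ would be periodic. So there is no
  finite orbit.

  Assume instead that $\tilde f$ is inseparable. Then all fixed points of $\tilde
  f^n$ are simple. By Hensel's lemma, the periodic points of $f$ are unramified and
  have distinct reductions. The $r$-th power of Frobenius fixes at most $q^r + 1$
  of them.

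  Conversely, suppose that $\alpha$ is as in (1). It is not exceptional, since
  otherwise every orbit in $T_\alpha$ would be finite. Its iterated preimages lie
  in $\PP^1(\Lur)$, so the closure of this set contains $J$ by
  Lemma~\ref{lem:closure}. There is no horseshoe by
  Lemma~\ref{lem:horseshoe}. Proposition~\ref{prop:descent} shows that $f$ has good
  reduction over $L$, and Lemma~\ref{lem:types}(1) shows that it is separable.

  Finally, suppose that the condition in (2) holds. Again
  Lemma~\ref{lem:closure} applies to $\PP^1(\Lur)$. Lemma~\ref{lem:horseshoe} rules
  out a horseshoe with unramified field, so $f$ has good reduction over $L$ by
  Proposition~\ref{prop:descent}. It is inseparable by Lemma~\ref{lem:types}(2).
\end{proof}


\section{Preperiodic points and semistable reduction}
\label{sec:semistable}

In this section we prove Theorem~C. We check in \S\ref{subsec:necessary} that
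potentially semistable maps have the stated Galois properties, and we treat the
converse in \S\ref{subsec:proofC}.


\subsection{Preperiodic points of potentially semistable maps}
\label{subsec:necessary}

The first lemma is a consequence of Rivera-Letelier's description of the Fatou
set \cite{RL}. We include a direct argument.

\begin{lemma}
  \label{lem:finite}
  If $J$ contains no classical point, then $f$ satisfies \textup{(F)}.
\end{lemma}

\begin{proof}
  If not, then by compactness the periodic points accumulate at a classical
  point, which we may take to be $0$. By equicontinuity, there is $r \in
  |\Cp^\times|$ with $r < 1$ such that all images of $V = \{z \in \Cp : |z| \le
  r\}$ under the iterates of $f$ have chordal diameter less than~1. Choose periodic
  points with $|a| < |b| < r$, and let $h$ be an iterate of $f$ that fixes
  both. Each $h^j(V)$ is a closed ball about $a$ of radius less than~1. If $h(V)$
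  had radius $\lambda r$ with $\lambda > 1$, then $h^j(V)$ would have radius at
  least $\lambda^j r$. So $h(V) \subset V$.

  Write $h(z) = a + \sum_{i \ge 1} h_i (z-a)^i$, so that $|h_i| r^{i-1} \le
  1$. In the coordinate $w = (z-a)/(b-a)$, the map $h$ becomes
  \[
    G(w) = \sum_{i \ge 1} h_i (b-a)^{i-1} w^i.
  \]
  The coefficients with $i \ge 2$ have absolute value at most $|b|/r < 1$, and
  $G(1) = 1$. Hence $\|G - w\| < 1$. By Lemma~\ref{lem:flow}, there are only
  finitely many periodic points with $|z| \le |b|$. This is a contradiction.
\end{proof}

\begin{proposition}
  \label{prop:good_density}
  If $f$ has potential good reduction, then it satisfies \textup{(F)}, and $e$ is
  bounded on a set of preperiodic points of positive density.
\end{proposition}

\begin{proof}
  Condition (F) follows from (M3) and Lemma~\ref{lem:finite}. A finite extension of
  $L$ changes $e$ by a bounded factor, so we may assume that $\deg \tilde f =
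  d$. If $\tilde f$ is inseparable, then $f^m$ has $d^m + 1$ distinct unramified
  fixed points.

  If $\tilde f$ is separable, choose a point of $\PP^1(\bar \FF_q)$ that is not
  postcritical. It solves $\tilde f^r = \tilde f^s$ for some $r > s$. The binary
  form that defines this equation is nonzero, and it is the reduction of the form
  that defines $f^r = f^s$. So our point lifts to a solution $\alpha$ of $f^r =
  f^s$. The set $f^{-n}(\alpha)$ consists of $d^n$ points that are unramified over
  $L(\alpha)$, and they all satisfy $f^{r+n} = f^{s+n}$.
\end{proof}

\begin{proposition}
  \label{prop:bernoulli_density}
  If $f$ is affine Bernoulli, then it satisfies \textup{(F)}, and $e_p$ is bounded
  on a set of preperiodic points of positive density.
\end{proposition}

\begin{proof}
  Use the notation of Definition~\ref{def:main}. Since $f^{-1}(I) \subset I$, (M2)
  gives $J \subset I$, and (F) follows from Lemma~\ref{lem:finite}. If $J$ were a
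  single point, it would be a common endpoint of $I_1$ and $I_2$. It would then be
  interior to $I$ and also map to an endpoint of $I$, which is impossible for a
  fixed point. So $\mu$ has no atom.

  We may replace $I$ with the connected hull of $J$ and shrink the $I_j$
  accordingly. Each endpoint of $I$ is now an endpoint of some $I_j$, so $f$ maps
  $\partial I$ into itself. A cycle in $\HH$ with local degree greater than~1 has
  type~II \cite[Ch.~10]{BR}, and hence so do both endpoints. After a finite
  extension of $L$ and a change of coordinate, $I$ lies on the segment
  $(0,\infty)$.

  Let $A$ and $A_j$ be the open annuli whose skeleta are the interiors of $I$ and
  $I_j$. Then $\mu(A) = 1$. Each $A_j$ is a component of $\Berk \smallsetminus
  f^{-1}(\partial I)$, and these are exactly the components of $f^{-1}(A)$. Since
  $f$ has no zero or pole on $A_j$, the map $A_j \to A$ has degree $d_j$. Thus
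  $\sum d_j = d$, so that $d_j \le d-2$ and $k \le d/2$. Iterating, we see that
  $f^{-n}(A)$ is the union of $k^n$ annuli $A' \subset A$, indexed by words $(j_1,
  \ldots, j_n)$. On each of them,
  \[
    f^n(z) = c \, z^E \bigl(1 + u(z)\bigr), \qquad |E| = d_{j_1} \cdots d_{j_n},
  \]
  where $c \in L^\times$ and $u$ is a Laurent series over $L$ with $|u| < 1$ on
  $A'$. If $M$ is an integer prime to $p$, the binomial series defines an
  automorphism
  \[
    w_M(z) = z \bigl(1 + u(z)\bigr)^{1/M}
  \]
  of $A'$ that commutes with $\Gal(\bar L / L)$. So $L(z) = L(w_M(z))$ for every
  algebraic point $z \in A'$.

  Suppose that every $d_j$ is prime to $p$. By (M2), the annulus $A$ contains a
  periodic point $\alpha$. On $A'$, the equation $f^n(z) = \alpha$ reads $w_E^E =
  \alpha / c$. Hence $f^{-n}(\alpha)$ consists of $d^n$ distinct points, all tamely
  ramified over $L(\alpha)$. These form a set of positive density as $n$ varies.

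  Suppose instead that $p$ divides some $d_j$, and consider a word with $p \mid
  E$. On $A'$, the equation $f^n(z) = z$ reads $w_{E-1}^{E-1} = 1/c$. The map $f^n$
  takes the closed skeleton of $A'$ affinely onto $I$, so it has a fixed point
  there. That point is interior to the skeleton unless it is an endpoint of $I$,
  which happens for at most two words. For each of the remaining words with $p
  \mid E$, our equation has $|E-1|$ distinct solutions in $A'$, and they are tamely
  ramified. The sum of $|E|$ over all words is $d^n$, and the sum over those with
  $p \nmid E$ is at most $(d-2)^n$. So $f^n$ has at least
  \[
    d^n - 3(d-2)^n - k^n
  \]
  tamely ramified fixed points, and we again have positive density.
\end{proof}


\subsection{Proof of Theorem C}
\label{subsec:proofC}

\begin{proposition}
  \label{prop:converse}
  Suppose that $f$ has no horseshoe. If $e$ is bounded on a set of preperiodic
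  points of positive density, then $f$ has potential good reduction. If $e_p$ is
  bounded on such a set, then $f$ is potentially semistable.
\end{proposition}

\begin{proof}
  Put $M = \Lur$ in the first case and $M = \Lt$ in the second. The value group of
  $M$ is $\ZZ$ or $\ZZ_{(p)}$, and $[M(x) : M]$ is $e(x)$ or $e_p(x)$,
  respectively. Let $R$ be an integer that bounds this degree on the given set, and
  define
  \[
    X = \{x \in \PP^1(\bar L) : [M(x) : M] \le R\}.
  \]
  Then $f(X) \subset X$. The difference of two distinct finite points of $X$ has
  degree at most $R^2$ over $M$. So its valuation lies in $\frac1N v(M^\times)$,
  where $N = (R^2)!$. By Theorem~A, it suffices to show that the closure of $X$
  contains $J$.

  There are $c > 0$ and pairs $m > n$, with $m \to \infty$, such that $X$ contains
  at least $c d^m$ distinct solutions to $f^m = f^n$. Put $r = m-n$. The map $f^n$
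  sends these solutions to fixed points of $f^r$ in $X$, and it is at most
  $d^n$-to-one. If $r$ is unbounded, then Lemma~\ref{lem:closure} applies with $g(z)
  = z$. Otherwise we may assume that $r$ is constant. Then there are $c' > 0$ and
  a fixed point $\alpha$ of $f^r$ such that $X$ contains at least $c' d^n$ distinct
  points of $f^{-n}(\alpha)$ for infinitely many $n$. Such a point is not
  exceptional, and Lemma~\ref{lem:closure} applies with $g = \alpha$.
\end{proof}

\begin{proof}[Proof of Theorem~C]
  The conditions are necessary by Propositions~\ref{prop:good_density}
  and~\ref{prop:bernoulli_density}. A map that satisfies (F) has no horseshoe by
  Lemma~\ref{lem:horseshoe}, so they are sufficient by
  Proposition~\ref{prop:converse}.
\end{proof}


\section{Examples}
\label{sec:examples}

We close with three polynomials over $L = \QQ_p$. The first and third are standard
examples in nonarchimedean dynamics.


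\subsection{Inertia alone is not enough}

Let $f(z) = (z^p - z)/p$. It maps each of the $p$ residue classes of $\ZZ_p$
bijectively onto $\ZZ_p$, expanding distances by a factor of $p$. Counting
solutions shows that $\ZZ_p$ contains all finite periodic points and all iterated
preimages of $0$. The fixed point $0$ is repelling, so $f$ does not have potential
good reduction. Thus the finiteness conditions in Theorems~B and~C cannot be
dropped. They are not sufficient on their own either, as the Latt\`es map of a Tate
curve shows.


\subsection{Good reduction with ramified preperiodic points}

Let $p$ be odd, and let $f(z) = (1+p) z^{p+1}$. This map has separable good
reduction. The function $u = (1+p) z^p$ satisfies $u \circ f = u^{p+1}$, so $u(x)$
is a root of unity whenever $x \ne 0, \infty$ is preperiodic. Every root of unity
in $\QQ_p^{\mathrm{ur}}$ is a $p$-th power in that field, and $1+p$ is not. Hence
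$0$ and $\infty$ are the only unramified preperiodic points. This is why the base
point in Theorem~B(1) is not required to be preperiodic, and why Theorem~C allows
bounded ramification.


\subsection{A map that is not potentially semistable}

Let $f(z) = (z^{p^2} - z^p)/p$. Points with $|z| > 1$ escape to infinity, and
$|f'(z)| \le 1$ when $|z| \le 1$. So $f$ has no repelling periodic point and no
horseshoe. The residue classes of $0$ and $1$ each map onto a disk that contains
$J$. Thus $J$ meets both classes, and $f$ does not have potential good reduction.

A polynomial is never affine Bernoulli. Indeed, the disks bounded by a point of its
Julia set lie in the interior of the filled Julia set, so a segment contains at most
two points of $J$. Proposition~\ref{prop:converse} now shows that $e_p$ is unbounded
on every set of preperiodic points of $f$ of positive density. Both the semistable
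reduction theorem and the monodromy theorem fail for this map.


\end{document}
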